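\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ADVICE}{\mathsf{ADVICE}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Two-Stage Matching with Advice:\\ A Short Proof of the Tight Robustness-Consistency Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{JM22} showed that in two-stage vertex-weighted matching and fractional Adwords with advice, robustness $R$ and consistency $C$ can be attained together exactly when $R\le 3/4$ and $\sqrt{1-R}+\sqrt{1-C}\ge 1$. The proofs known to us extract multipliers from a convex program and use them to fit a solution to a dual linear program. We give a proof that adds two elementary inequalities, one for each stage, and bounds the sum term by term. It uses no dual variables and no reduction to worst-case instances, and the same lines yield both robustness and consistency. The proof covers the full theorem, including fractional advice and every penalty function in the envelopes of Jin and Ma. The existence of suitable penalties follows from the AM--GM inequality.
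\end{abstract}

\section{Introduction}

A platform that commits resources today often has a recommendation about which ones to save for tomorrow. It does not know whether the recommendation is any good. The literature on algorithms with predictions \citep{MNS12,LV21} therefore judges an algorithm by two numbers:
\begin{enumerate}
\item \textbf{Consistency}: the fraction it secures of what the recommendation would have earned;
\item \textbf{Robustness}: the fraction it secures of the hindsight optimum, whatever is recommended.
\end{enumerate}
Two-stage bipartite matching is one of the few problems for which the attainable pairs are known exactly, by a theorem of \citet{JM22}. The answer is a simple curve, and the purpose of this paper is to give it a correspondingly simple proof.

\subsection{Problem Definition}

In the model of \citet{FNS21}, a known set of supply nodes serves demand nodes that come in two batches. The first batch must be allocated before the second is seen. Jin and Ma add advice, in the form of a suggested allocation of the first batch. In \emph{vertex-weighted matching}, the algorithm earns the weights of the supply nodes it matches. In the more general \emph{fractional Adwords} problem, it earns bids, which are charged against the budgets of the supply nodes, and the advice may be fractional as well. Section~\ref{sec:notation} has the formal definitions.

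\subsection{Algorithm and Theoretical Results}

We reprove the main result of \citet{JM22}: in both problems, an $R$-robust and $C$-consistent algorithm exists if and only if
\begin{equation}\label{eq:region}
R\le \tfrac34\qquad\text{and}\qquad \sqrt{1-R}+\sqrt{1-C}\ge 1 .
\end{equation}
Their theorem says more than this. Their algorithm discounts the marginal value of each supply node by a penalty that depends on how full the node is. They give one envelope of penalties that ensures robustness and another that ensures consistency, and they show that the envelopes meet under~\eqref{eq:region}. We prove all of these statements (Theorem~\ref{thm:main}), the version for integral matchings (Corollary~\ref{cor:vw}), and tightness (Theorem~\ref{thm:tight}). The algorithm, the envelopes, the rounding scheme and the hard instance are due to Jin and Ma. Our contribution is the analysis. We do not revisit their warm-up results on unweighted and edge-weighted matching.

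\head{Key idea.}
Compare the algorithm directly with any two-stage allocation, which we call the benchmark. In the second stage, the algorithm could copy the benchmark as far as its remaining budgets allow. In the first stage, moving toward the benchmark cannot increase the penalized objective. Adding these two facts leaves a minimum of two terms at each supply node. The two sides of the consistency envelope are precisely lower bounds on these two terms. Robustness is the same statement, with the optimum's first stage in the role of the advice.

\head{Proof techniques.}
The original proof for Adwords first reduces the second stage to a matching with special bids. It then derives a four-part structural lemma from the KKT conditions, builds a dual solution, computes its value, and bounds it on each type of edge. Separate arguments turn these bounds into robustness and consistency. Lemma~\ref{lem:compare} and the short paragraph of Section~\ref{sec:rc} replace all of these steps. To show that the envelopes meet, the original proof compares their boundaries in pairs by calculus. We instead write down a shifted linear penalty and apply $uv\le(u+v)^2/4$. The only outside result we use is the integrality of the bipartite matching polytope, and it is needed only for integral matchings.

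\head{Organization of paper.}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:alg} states the algorithm and the main theorem. Section~\ref{sec:analysis} proves the theorem. Section~\ref{sec:vw} treats integral vertex-weighted matching, and Section~\ref{sec:tight} proves tightness.

\subsection{Further Related Work}

\noindent\textbf{Online matching with advice.}
The closest later work is by \citet{LMP26}, who obtain consistency $k(1-R)^{1/k}+R-(k-1)$ with $k$ stages. At $k=2$ this is a second proof that the curve in~\eqref{eq:region} is attainable. It too rests on a four-part KKT lemma and dual fitting, and its penalties are calibrated to handle any number of stages. Our proof concerns two stages only. \citet{CJS25} study one-by-one arrivals. Their penalty treats a node that is below its advised fill as if it were fully advised, and our construction in Section~\ref{sec:exist} does the same.

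\head{Convex programs for online allocation.}
The penalized first-stage program, and its $3/4$ guarantee without advice, come from \citet{FNS21}. \citet{FN25} extend the approach to many stages. The tutorial of \citet{NU26} presents the method of fitting duals from KKT conditions. It also presents LP-free certificates, which are checked resource by resource, as our bound is. \citet{EF16} and \citet{P25} analyze greedy allocation with respect to an auxiliary objective for broad classes of concave problems without advice.

\head{Variational inequalities.}
Testing a first-order optimality condition at the benchmark, and then bounding a product on each resource, is a familiar pattern from the study of selfish routing. Our argument follows the short price-of-anarchy proof of \citet{CSS08} in this respect. We have not seen it applied to the theorem of Jin and Ma.

\section{Notation}\label{sec:notation}

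An instance of two-stage fractional Adwords is a finite bipartite graph with supply nodes $j\in S$ and demand nodes $i\in D_1\cup D_2$. Supply node $j$ has a budget $B_j>0$, and edge $ij$ has a bid $b_{ij}>0$. A \emph{stage-$k$ allocation} is a non-negative vector $\vx=(x_{ij})$ on the edges incident to $D_k$ such that
\[
\sum_j x_{ij}\le 1\quad(i\in D_k),\qquad\qquad x_j:=\frac1{B_j}\sum_i b_{ij}x_{ij}\le 1\quad (j\in S).
\]
We call $x_j$ the \emph{fill} of $j$, and we use the same notation for the fills of other allocations. A first-stage allocation $\vz$ and a second-stage allocation $\vy$ form a \emph{feasible pair} if $z_j+y_j\le1$ for every $j$. The value of the pair is $\sum_j B_j(z_j+y_j)$.

The \emph{advice} is a first-stage allocation $\va$. An algorithm sees $\va$ and the edges incident to $D_1$, and commits to a first-stage allocation. It then sees the remaining edges and completes a feasible pair, whose value is $\ALG$. We write $\OPT$ for the largest value of any feasible pair, and $\ADVICE$ for the largest value of a feasible pair $(\va,\vy)$.

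\begin{definition}[Robustness and Consistency]
Let $R,C\in[0,1]$. A possibly randomized algorithm is \emph{$R$-robust} if $\bE[\ALG]\ge R\cdot\OPT$, and \emph{$C$-consistent} if $\bE[\ALG]\ge C\cdot\ADVICE$, for every instance and every advice.
\end{definition}

Vertex-weighted matching is the case $b_{ij}=B_j=w_j$, after nodes of weight zero are discarded. In its integral version, the advice and the algorithm's choices must be matchings.

\section{Algorithm for Adwords with Fractional Advice}\label{sec:alg}

The algorithm of \citet{JM22} takes a penalty function $f_j:[0,1]\to[0,1]$ for each supply node.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1.}
\begin{enumerate}
\item (First stage) Choose a first-stage allocation $\vx$ that maximizes
\[
\Phi(\vx):=\sum_{j\in S}B_j\int_0^{x_j}\bigl(1-f_j(s)\bigr)\,ds .
\]
\item (Second stage) Complete $\vx$ to a feasible pair of largest value.
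\end{enumerate}}}
\end{center}

The first-stage allocations form a polytope, so a maximizer exists. When the penalties are non-decreasing, $\Phi$ is concave and the first step is a convex program.

\begin{theorem}[\citealp{JM22}]\label{thm:main}
Let $R\in[0,\frac34]$ and $C\in[0,1]$.
\begin{enumerate}
\item (Robustness) Algorithm 1 is $R$-robust if every $f_j$ is continuous and satisfies
\begin{equation}\label{eq:R}\tag{R}
(1-s)f_j(s)\le 1-R,\qquad s\bigl(1-f_j(s)\bigr)\le 1-R\qquad\text{for all } s\in[0,1].
\end{equation}
\item (Consistency) Algorithm 1 is $C$-consistent if every $f_j$ is continuous and satisfies
\begin{equation}\label{eq:C}\tag{C}
(a_j-s)f_j(s)\le (1-C)a_j,\qquad (s-a_j)\bigl(1-f_j(s)\bigr)\le 1-C\qquad\text{for all } s\in[0,1].
\end{equation}
\item (Existence) If $\sqrt{1-R}+\sqrt{1-C}\ge1$, there are non-decreasing penalties $f_j$, depending only on $R$, $C$ and $a_j$, that satisfy \eqref{eq:R} and \eqref{eq:C} and make Algorithm 1 both $R$-robust and $C$-consistent. They are continuous unless $C=1$ and $0<a_j<1$.
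\end{enumerate}
\end{theorem}

These are the envelopes of Jin and Ma with the denominators cleared. For continuous $f_j$, condition \eqref{eq:R} says that $1-\frac{1-R}{s}\le f_j(s)\le\frac{1-R}{1-s}$ on $(0,1)$. Condition \eqref{eq:C} says that $f_j(s)\le\frac{a_j(1-C)}{a_j-s}$ for $s<a_j$ and $f_j(s)\ge1-\frac{1-C}{s-a_j}$ for $s>a_j$.

There are two small differences from the original statement. Parts 1 and 2 do not assume monotonicity. Part 3 records an endpoint exception to continuity, which cannot be avoided: when $C=1$, condition \eqref{eq:C} forces $f_j=0$ to the left of $a_j$ and $f_j=1$ to the right.

\section{Analysis for Adwords with Fractional Advice}\label{sec:analysis}

\subsection{Comparing with a Benchmark}

\begin{lemma}\label{lem:compare}
Run Algorithm 1 with continuous penalties, let $\vx$ be its first-stage allocation, and put $p_j=f_j(x_j)$. Let $(\vz,\vy)$ be a feasible pair and let $\varepsilon\in[0,1]$ satisfy
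\begin{equation}\label{eq:hyp}
(z_j-x_j)p_j\le\varepsilon z_j\qquad\text{and}\qquad (x_j-z_j)(1-p_j)\le\varepsilon\qquad\text{for all } j\in S.
\end{equation}
Then $\ALG\ge(1-\varepsilon)\sum_jB_j(z_j+y_j)$.
\end{lemma}

\begin{proof}
Scale $\vy$ down on the edges at each node $j$ until its fill is $\min\{y_j,1-x_j\}$. The result is a feasible completion of $\vx$, so
\begin{equation}\label{eq:second}
\ALG\ \ge\ \sum_jB_j\min\{1,\ x_j+y_j\}.
\end{equation}
The segment from $\vx$ to $\vz$ consists of first-stage allocations, and $\vx$ maximizes $\Phi$. Hence the derivative of $\Phi$ at $\vx$ along this segment is not positive:
\begin{equation}\label{eq:first}
0\ \ge\ \sum_jB_j(z_j-x_j)(1-p_j).
\end{equation}
Add \eqref{eq:second} and \eqref{eq:first}, and move each new term inside its minimum:
\begin{align*}
\ALG&\ \ge\ \sum_jB_j\min\bigl\{1-(x_j-z_j)(1-p_j),\ \ z_j+y_j-(z_j-x_j)p_j\bigr\}\\
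&\ \ge\ \sum_jB_j\min\bigl\{1-\varepsilon,\ \ (1-\varepsilon)z_j+y_j\bigr\}&&\text{(by \eqref{eq:hyp})}\\
&\ \ge\ (1-\varepsilon)\sum_jB_j(z_j+y_j)&&\text{(as $z_j+y_j\le1$).}\qedhere
\end{align*}
\end{proof}

\subsection{Bounding Robustness and Consistency}\label{sec:rc}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
For consistency, apply Lemma~\ref{lem:compare} to a pair $(\va,\vy)$ of value $\ADVICE$, with $\varepsilon=1-C$. Its hypothesis \eqref{eq:hyp} is condition \eqref{eq:C} at $s=x_j$. For robustness, apply it to a pair $(\vz,\vy)$ of value $\OPT$, with $\varepsilon=1-R$. Now \eqref{eq:hyp} follows from \eqref{eq:R} at $s=x_j$, because $z_j-x_j\le z_j(1-x_j)$ and $x_j-z_j\le x_j$.
\end{proof}

\subsection{Existence of Penalty Functions}\label{sec:exist}

We shift the linear penalty $f(s)=s$ of \citet{FNS21} down where the node is short of its advised fill, and up where it is well past it.

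\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Write $r=\sqrt{1-R}$ and $c=\sqrt{1-C}$, so that $r\ge\frac12$ and $0\le 1-r\le c$. Fix a node and let $a$ be its advised fill. Choose a non-decreasing function $\theta:[0,1]\to[1-r,r]$ with
\[
\theta(s)=1-r\quad\text{for } s<a,\qquad\qquad \theta(s)=r\quad\text{for } s>a+c^2 .
\]
We can take $\theta$ constant if $a\in\{0,1\}$, and we can interpolate linearly if $c>0$. So a jump is needed only when $C=1$ and $0<a<1$. Let $f(s)$ be the number $g=s+2\theta(s)-1$, clipped to $[0,1]$. Then $f$ is non-decreasing, and it is continuous whenever $\theta$ is.

The numbers $1-s$ and $g$ have average $\theta(s)$, and the numbers $s$ and $1-g$ have average $1-\theta(s)$. Also $f(s)\le\max\{g,0\}$ and $1-f(s)\le\max\{1-g,0\}$. The inequality $uv\le(u+v)^2/4$ therefore gives
\begin{equation}\label{eq:amgm}
(1-s)f(s)\le\theta(s)^2,\qquad\qquad s\bigl(1-f(s)\bigr)\le\bigl(1-\theta(s)\bigr)^2 .
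\end{equation}
Both right-hand sides are at most $r^2$, which proves \eqref{eq:R}. The first inequality of \eqref{eq:C} is trivial for $s\ge a$, and the second is trivial for $s\le a+c^2$. In the remaining ranges, \eqref{eq:amgm} gives
\begin{align*}
(a-s)f(s)&\le a(1-s)f(s)\le a(1-r)^2\le ac^2&&\text{for } s<a,\\
(s-a)\bigl(1-f(s)\bigr)&\le s\bigl(1-f(s)\bigr)\le(1-r)^2\le c^2&&\text{for } s>a+c^2 .
\end{align*}

If $C<1$, parts 1 and 2 now give both guarantees. If $C=1$, then $R=0$, so only consistency needs proof. Here \eqref{eq:C} forces $\Phi(\vx)=\sum_jB_j\min\{x_j,a_j\}$. Since $\va$ is itself available, every maximizer has $x_j\ge a_j$ for all $j$. Inequality \eqref{eq:second}, which does not use continuity, then gives $\ALG\ge\ADVICE$.
\end{proof}

\begin{remark}
The particular penalties run by Jin and Ma are the lower and upper boundaries of the intersection of the two envelopes. Part 3 shows that the lower boundary never exceeds the upper one, so each of them satisfies \eqref{eq:R} and \eqref{eq:C}. They are continuous when $C<1$, and the last paragraph of the proof applies to them when $C=1$. So these penalties are covered too.
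\end{remark}

\section{Vertex-Weighted Matching with Integral Advice}\label{sec:vw}

When the advice is a matching, each $a_j$ is $0$ or $1$. Condition \eqref{eq:C} then reads $f_j(s)\le\frac{1-C}{1-s}$ at the nodes that the advice matches, and $f_j(s)\ge1-\frac{1-C}{s}$ at the others. With $\theta$ constant, the penalties of Section~\ref{sec:exist} are $s-\delta$ and $s+\delta$ respectively, clipped to $[0,1]$, where $\delta=2\sqrt{1-R}-1$.

To obtain an integral algorithm, we round as Jin and Ma do. Every fractional matching in a bipartite graph is a convex combination of matchings. So we can draw a first-stage matching that contains each edge $ij$ with probability $x_{ij}$, and complete it optimally in the second stage.

\begin{corollary}\label{cor:vw}
For vertex-weighted matching with integral advice, Theorem~\ref{thm:main} also holds for this randomized integral algorithm.
\end{corollary}

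\begin{proof}
By the same integrality property, $\OPT$ and $\ADVICE$ are attained by integral pairs $(\vz,\vy)$. For such a pair, the algorithm could add every edge of $\vy$ whose supply node is still free. Node $j$ would then end up matched with probability $1$ if $y_j=1$, and with probability $x_j$ if $y_j=0$. In both cases the probability is $\min\{1,x_j+y_j\}$. So \eqref{eq:second} holds with $\bE[\ALG]$ in place of $\ALG$, and the rest of Section~\ref{sec:analysis} is unchanged.
\end{proof}

\section{Tightness of the Robustness-Consistency Tradeoff}\label{sec:tight}

\noindent\textbf{The hardness instance.}
We use the instance of Jin and Ma, scaled to total weight one. For a parameter $t\in(0,1)$, supply nodes $1$ and $2$ have weights $1-t$ and $t$. The first batch is a single demand node adjacent to both, and the advice matches it to node $1$. The second batch is a single demand node adjacent to just one of them.

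\begin{theorem}[\citealp{JM22}]\label{thm:tight}
If a fractional or randomized algorithm for vertex-weighted matching with integral advice is $R$-robust and $C$-consistent, then \eqref{eq:region} holds. The same is therefore true for Adwords.
\end{theorem}

\begin{proof}
Suppose that $\sqrt{1-R}+\sqrt{1-C}<1$, and choose $t$ with $\sqrt{1-R}<t<1-\sqrt{1-C}$. Let $u$ be the expected first-stage fill of node $1$, so that the expected first-stage fill of node $2$ is at most $1-u$. There are two cases.
\begin{enumerate}
\item If $u\ge t$, let the second arrival be adjacent to node $1$. Then $\OPT=1$, while
\[
\bE[\ALG]\le(1-t)+t(1-u)=1-tu\le1-t^2<R .
\]
\item If $u<t$, let the second arrival be adjacent to node $2$. Then $\ADVICE=1$, while
\[
\bE[\ALG]\le(1-t)u+t=1-(1-t)(1-u)\le1-(1-t)^2<C .
\]
\end{enumerate}
Either case is a contradiction, so $\sqrt{1-R}+\sqrt{1-C}\ge1$. Finally, $\OPT\ge\ADVICE$, so an $R$-robust algorithm is also $R$-consistent. The inequality just proved, applied with $C=R$, gives $R\le\frac34$.
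\end{proof}

\end{document}
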